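\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate,1]{label=(\roman*),itemsep=0.5ex}

\newcommand{\qb}{\genfrac{[}{]}{0pt}{}}
\newcommand{\br}[1]{\{#1\}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Nl}{\mathbb{N}^{\rm log}}
\newcommand{\Op}{\mathbb{O}}
\newcommand{\LMOV}{\mathbb{LMOV}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ct}{ct}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\title{Looijenga pairs with cyclotomic log Gromov--Witten invariants}
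\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brini and Schuler showed that the higher genus maximal contact log Gromov--Witten generating functions of quasi-tame Looijenga pairs have zeroes and poles only at roots of unity, and that they satisfy the log/open correspondence. We determine the exact range of this theorem among all Looijenga pairs with reducible boundary, with no positivity assumption. It consists of the quasi-tame pairs and of two infinite families of unbounded Picard number, for which we prove product formulas, a log/open correspondence and BPS integrality. Every other pair has infinitely many degrees in which the generating function has a zero off the unit circle.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Semi-tame Looijenga pairs}

A Looijenga pair $Y(D)$ consists of a smooth rational projective surface $Y$ over $\C$ and an anticanonical cycle of rational curves $D=D_1+\dots+D_l$. As in \cite{BBvG}, we always take $l\geq 2$. The pair is \emph{nef} if all $D_i^2\geq0$. A nef pair is \emph{tame} if $l>2$ or $D_1^2,D_2^2>0$, and \emph{quasi-tame} if the total space of $\bigoplus_i\mathcal{O}_Y(-D_i)$ deforms to that of a tame pair. By the classification in \cite[Sec.~2]{BBvG}, the quasi-tame pairs are the nef pairs with $l>2$ or $D_1^2+D_2^2\geq2$. They form finitely many deformation families, all of Picard number at most four.

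We enlarge this class by two families. A pair is
\begin{itemize}
\item of \emph{type A} if $l=3$, one component of $D$ has positive self-intersection, and another has non-negative self-intersection;
\item of \emph{type B} if $l=4$ and two disjoint components of $D$ have self-intersection zero.
\end{itemize}
The remaining components may be arbitrarily negative, and the Picard number is unbounded in both families. We call a pair \emph{semi-tame} if it is quasi-tame, of type A, or of type B.

\subsection{Enumerative theories}

Put $q=\re^{\ri\hbar}$, $t=q^{1/2}$ and
\[
[n]=t^n-t^{-n},\qquad \br{n}=t^n+t^{-n},\qquad [n]!=[1]\cdots[n],\qquad \qb{n}{m}=\frac{[n]!}{[m]!\,[n-m]!},
\]
the binomial being zero unless $0\leq m\leq n$. A class $d\in H_2(Y,\Z)$ is \emph{positive} if $w_i\coloneqq d\cdot D_i>0$ for all $i$. Bousseau, Brini and van Garrel \cite{BBvG} consider the following invariants in a positive class.
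\begin{enumerate}
\item The log Gromov--Witten invariants with maximal tangency along each $D_i$ have generating function
\[
\Nl_d=\Big(2\sin\frac\hbar2\Big)^{2-l}\sum_{g\geq0}\hbar^{2g-2+l}\int_{[\mathcal M^{\rm log}_{g,l-1}(Y(D),d)]^{\rm vir}}(-1)^g\lambda_g\prod_{i=1}^{l-1}\mathrm{ev}_i^*[\mathrm{pt}].
\]
\item For a quasi-tame pair there is a toric Calabi--Yau threefold with $l-1$ framed Aganagic--Vafa Lagrangians, denoted $Y^{\rm op}(D)$. We extend its definition to all semi-tame pairs in Section~\ref{sec:open}. Let $\Op_d$ be its all-genus open Gromov--Witten generating function with one boundary circle, of winding $w_i$, on the $i$th Lagrangian. As in \cite{BBvG}, overall powers of $\ri$ are absorbed in $\Op_d$.
\item With $\mu$ the M\"obius function, the Labastida--Mari\~no--Ooguri--Vafa invariants are
\[
\LMOV_d=[1]^2\prod_{i<l}\frac{w_i}{[w_i]}\sum_{k|d}\frac{\mu(k)}{k}\,\Op_{d/k}(k\hbar).
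\]
\end{enumerate}

\begin{conj}[The higher genus log/open correspondence, \cite{BBvG}]\label{conj}
One has
\begin{equation}\label{eq:logopen}
\Op_d=\frac{(-1)^{d\cdot D-l}\,[1]^{l-2}}{w_1\cdots w_{l-1}\,[w_l]}\;\Nl_d,
\end{equation}
and $\LMOV_d\in\Z[q,q^{-1}]$.
\end{conj}

Call a rational function of $t$ \emph{cyclotomic} if it is zero, or if all its zeroes and poles in $\C^*$ are roots of unity. For tame pairs, \cite{BBvG} proves Conjecture~\ref{conj} and gives cyclotomic closed formulas for $\Nl_d$. Krattenthaler \cite{Kra} treated two further pairs. Brini and Schuler \cite[Thm.~1.3]{BS} then proved, for all the remaining quasi-tame pairs, that $\Nl_d$ and $\Op_d$ are cyclotomic and that Conjecture~\ref{conj} holds. Later Schuler \cite{Sch}, building on \cite{GNS}, gave a geometric proof of the correspondence for $l=2$, assuming that $D_2^2\geq0$ and that $(Y,D_1)$ deforms to a toric pair. Orbifold examples are solved in \cite{BBvGorb}, and the genus zero theory with several Lagrangians is studied in \cite{YZZ}.

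These results leave open the question of which pairs have cyclotomic invariants, and hence of how far the theorem of Brini and Schuler extends. We answer it completely.

\begin{thm}\label{thm:main}
For a Looijenga pair $Y(D)$, the following are equivalent.
\begin{enumerate}
\item $Y(D)$ is semi-tame.
\item $\Nl_d$ is cyclotomic for every positive class $d$.
\item For all but finitely many positive classes $d$, either $\Nl_d=0$ or all zeroes of $\Nl_d$ in $\C^*$ lie on the unit circle.
\end{enumerate}
When these conditions hold, $\Op_d$ is also cyclotomic and Conjecture~\ref{conj} holds for $Y(D)$.
\end{thm}

In particular, cyclotomicity characterises quasi-tameness both among nef pairs and among two-component pairs, and it fails for every pair with $l\geq5$. The theorem classifies pairs: for a pair which is not semi-tame, we do not determine the individual classes in which $\Nl_d$ is cyclotomic.

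\subsection{Strategy of the proof}

Let $Y(D)$ be of type A or B, and let $F$ be a component of $D$ with $F^2=0$ as in the definition. Then $F$ is a fibre of a ruling, and its neighbours $D_+$, $D_-$ in $D$ are sections. In type A we label them so that $D_-^2>0$. After a deformation, each of the $r$ reducible fibres has two components, and we let $E_1,\dots,E_r$ be those meeting $D_+$. Put $c=d\cdot F$, $w_\pm=d\cdot D_\pm$ and $m_j=d\cdot E_j$.

\begin{prop}\label{prop:closed}
For every positive class $d$,
\begin{equation}\label{eq:closed}
\Nl_d=\frac{[cw_+]}{[1]}\qb{w_-}{c}\prod_{j=1}^r\qb{c}{m_j}\ \text{ in type A},\qquad
\Nl_d=\frac{[cw_+][cw_-]}{[1]^2}\prod_{j=1}^r\qb{c}{m_j}\ \text{ in type B}.
\end{equation}
\end{prop}

A pair of type A without such an $F$ has two components of self-intersection $1$, by the Hodge index theorem. Blowing up a general point on one of them produces $F$ and does not change the invariants in pulled-back classes. We always replace such a pair by this blow-up.

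We first express $\Nl_d$, for any pair, as a count of tropical curves (Section~\ref{sec:trop}). In types A and B the constraints can be placed so that each count involves a single curve. This gives \eqref{eq:closed}, which we compare with the topological vertex (Section~\ref{sec:AB}).

The converse takes more work, as infinitely many pairs must be excluded. In Section~\ref{sec:converse} we reduce it to seven cases. In each we find an arithmetic progression of classes $d_u$ along which $\Nl_{d_u}$ is, up to cyclotomic factors, the value at $z=t^u$ of a fixed Laurent polynomial $P(t,z)$ in $z$. Condition (iii) then forces the zeroes in $z$ onto the unit circle whenever $t$ is a root of unity, and we show that this fails.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Log GW invariants from tropical curves}\label{sec:trop}

\subsubsection{Toric models}

The blow-up of a node of $D$ is a \emph{corner blow-up}, and that of a smooth point of $D$ is an \emph{interior blow-up}. After corner blow-ups and a deformation, every pair is the interior blow-up of a toric pair $\overline Y$ at distinct points $x_j$ \cite[Prop.~1.3]{GHK}. Let $\rho_{D_i}$ and $\rho_j$ be the primitive generators of the rays corresponding to $D_i$ and to the divisor containing $x_j$. Let $m_j$ be the intersection number of the pull-back of $d$ with the $j$th exceptional curve. Classes $d$ correspond bijectively to tuples of integers $(w_i,m_j)$ with
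\[
\sum_iw_i\rho_{D_i}+\sum_jm_j\rho_j=0.
\]

\subsubsection{Tropical curves and higher genus invariants}

Consider a labelled collection of non-zero vectors in $\Z^2$ with sum zero, called \emph{ends}. Declare $n+1$ of them \emph{free} and the others \emph{fixed}. Choose $n$ points in $\R^2$, and for each fixed end a line parallel to it. These constraints are always very general: when we specify positions, a small perturbation is understood.

We count trivalent tropical trees in $\R^2$ whose unbounded edges have the given outward vectors, whose fixed ends lie on their lines, and which pass through the points. There are finitely many. In each of them no vertex has parallel edges, and every component of the complement of the points contains exactly one free end (see \cite[Sec.~4]{Mik}). The \emph{multiplicity} of a curve is the product over its vertices of $[\,|v\wedge v'|\,]$, where $v,v'$ are the vectors of two adjacent edges. Let $T$ be the sum of the multiplicities.

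Bousseau \cite[Thm.~6]{Bou19} identifies $T$ with log invariants of the corresponding toric surface, with insertion $(-1)^g\lambda_g$, with $n$ interior point conditions, and with a boundary point condition at each fixed end. If there are $e$ ends, the sum of these invariants weighted by $\hbar^{2g-2+e}$ is $(-\ri)^{e-2}\,T$ divided by the product of the lattice lengths of the fixed ends. In particular, $T$ does not depend on the constraints.

For a partition $\nu$, put
\[
\omega(\nu)=\frac1{|\Aut\nu|}\prod_k\frac{(-1)^{\nu_k-1}}{\nu_k[\nu_k]}.
\]

\begin{prop}\label{prop:trop}
For a positive class $d$,
\begin{equation}\label{eq:trop}
[1]^{l-2}\,\Nl_d=\sum_{\nu^j\vdash m_j}T(\boldsymbol\nu)\prod_j\omega(\nu^j),
\end{equation}
where $T(\boldsymbol\nu)$ is the count with free ends $w_i\rho_{D_i}$ and fixed ends $\nu^j_k\rho_j$. The sum is empty if some $m_j<0$.
\end{prop}

This is the degeneration of \cite[Sec.~5]{GPS}. It is carried out in higher genus in \cite[Sec.~5]{Bou20} without interior points, and in \cite{KSU} with one. We include the argument because we need several.

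\begin{proof}
Corner blow-ups do not change the invariants \cite{AW}, so we may assume that the toric divisors containing the $x_j$ are disjoint. Degenerate $\overline Y$ to the normal cone of their union, and blow up the strict transforms of the sections $\{x_j\}\times\mathbb A^1$. The special fibre is the union of $\overline Y$ and of surfaces $P_\rho$, one for each $\rho\in\{\rho_j\}$. Here $P_\rho$ is a $\PP^1$-bundle over a toric divisor, blown up at points of its section at infinity. The dual polyhedral decomposition of $\R^2$ has vertices $0$ and $\rho$. Tropical curves in it are balanced, except that at the point $\rho$ the outgoing vectors may sum to a multiple of $\rho$. Specialise the $l-1$ points to the interior of $\overline Y$.

We use the degeneration formula of \cite{ACGS}, \cite[Thm.~B]{Ran} and \cite[Thm.~B]{MR}. It writes the invariant as a sum over rigid tropical curves $\gamma$, whose vertices carry a genus and a curve class. After a subdivision containing $\gamma$ in its $1$-skeleton, each vertex has a moduli space of log maps. This space has an evaluation map to a toric compactification of a torus, with one factor $\mathbb G_m$ for each adjacent bounded edge. On sufficiently fine compactifications, the contribution of $\gamma$ is a combinatorial constant times the intersection of the vertex classes with the closure of the diagonal. The class $\lambda_g$ vanishes unless $\gamma$ is a tree, in which case it factors over the vertices \cite[Sec.~3]{Bou19}. After capping with it, a $k$-valent vertex without interior markings has a class of dimension $k-1$.

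Suppose that $\gamma$ contributes. Remove its vertices over $0$, and let $\gamma'$ be a remaining component which contains a vertex. Say $\gamma'$ has $a$ unbounded legs and $b\geq1$ edges leading to $0$. Gluing its vertices gives a class of dimension $a+b-1$ on a compactification of $\mathbb G_m^b$, so $a\leq1$.

The \emph{moment} of an edge through $x$ with vector $v$ is $x\wedge v$. The outgoing moments sum to zero at every vertex, including those at the points $\rho$, and the edges leading to $0$ have moment zero. Since $\gamma'$ is a tree and $a\leq1$, all its moments vanish. So $\gamma'$ lies on a ray from $0$. By rigidity it has a single vertex, situated at some $\rho$.

The corresponding maps have image in a fibre of $P_\rho$, so their $b$ evaluations coincide. If $a=0$, the image misses the section at infinity and is therefore the strict transform of the fibre through some $x_j$. The evaluation is then constant. In both cases the class of dimension $a+b-1$ pushes forward to zero unless $b=1$. Hence $\gamma$ has a single vertex over $0$, and the constant in the degeneration formula is the product of the edge weights divided by $|\Aut\gamma|$.

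If $a=1$ and the edge has weight $w$, the vertex contributes the fully ramified covers of a general fibre. This gives $1/w$ in genus zero, which cancels the edge weight, and nothing in higher genus because $\lambda_g^2=0$. If $a=0$ and the edge has weight $k$, the vertex invariants weighted by $\hbar^{2g-1}$ sum to $(-1)^{k-1}/(2k\sin\frac{k\hbar}2)$; see \cite[Thm.~5.1]{BP} and \cite[Sec.~5]{Bou20}. The weights $k$ attached to $x_j$ form a partition of $m_j$. Now apply Bousseau's theorem to the vertex over $0$. Its factors $1/k$ cancel the remaining edge weights, and \eqref{eq:trop} follows.
\end{proof}

We refer to the weighted sum over $\nu^j$ as a \emph{cloud} of size $m_j$ in direction $\rho_j$. A cloud of size zero has no effect, so $\Nl_d$ is invariant under pull-back along interior blow-ups (compare \cite[Prop.~4.3]{BBvG}). The $q$-binomial theorem reads $\exp\sum_k(-1)^{k-1}x^k[nk]/(k[k])=\sum_k\qb nkx^k$, and it gives
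\begin{equation}\label{eq:cloud}
\sum_{\nu\vdash m}\omega(\nu)\prod_k\Big(\sum_ix_i^{\nu_k}[n_i\nu_k]\Big)=\sum_{\sum k_i=m}\ \prod_i\qb{n_i}{k_i}x_i^{k_i}.
\end{equation}

\subsubsection{Ruled pairs}\label{sec:ruled}

We call $Y(D)$ \emph{ruled} if two components $D_+,D_-$ of $D$ are sections of a $\PP^1$-fibration. They are joined in $D$ along two \emph{sides}, each of which is a node or a chain of curves in a fibre.

Blow up the sides which are nodes, so that both sides become chains, lying in distinct fibres. By adjunction, a component of a reducible fibre which meets $D$ without lying in it is a $(-1)$-curve. Contract such curves successively, choosing them to meet the side if the fibre contains one, and to meet $D_+$ otherwise. When this stops, the boundary consists of two disjoint sections and two full fibres, and all other fibres are smooth. The pair is then toric.

In this model $\rho_{D_\pm}=(0,\pm1)$, and the sides occupy the left and right half-planes. There are $r\geq0$ clouds in direction $(0,1)$. Write $c$ for the degree of $d$ on a fibre. A side which was a node gives a single ray, carrying a cloud of size $c$ and no free end.

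Suppose that each side is a node, written $\sN$, or one curve of self-intersection $-s$, written $\sF_s$. A side $\sF_s$ gives a single ray with $s$ clouds. We may take the left ray to be $(-1,0)$ and the right ray to be $(1,\kappa)$. If $n$ of the sides are nodes, then
\[
a\coloneqq D_-^2=n+\kappa,\qquad b\coloneqq D_+^2=n-\kappa-r.
\]
So $a+b\leq 2n$, and the left and right sides $L,R$ together with $a,b$ determine the pair up to deformation. We denote it by $Y(L,R;a,b)$. It is symmetric in $L,R$ and in $a,b$. Lowering $a$ or $b$, or raising $s$, is an interior blow-up.

\subsection{The case of pairs of type A and B}\label{sec:AB}

The pairs of Proposition~\ref{prop:closed} are $Y(\sN,\sF_0;a,b)$ with $\kappa=a-1\geq0$, and $Y(\sF_0,\sF_0;a,b)$. In both cases, with $|m|=\sum_{j=1}^r m_j$,
\begin{equation}\label{eq:balance}
w_-=w_++|m|+\kappa c.
\end{equation}

\subsubsection{Higher genus log GW invariants}

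We use vertically stretched points, as in the theory of floor diagrams \cite{BM}.

\begin{proof}[Proof of Proposition~\ref{prop:closed}]
In type B the only non-vertical ends are $(-c,0)$ and $(c,\kappa c)$. Every edge off the path joining them is vertical, hence an end. The slopes along this path are bounded. Take the three points with bounded abscissae and very different heights. Then the path contains at most one of them, and so does each free vertical end. Therefore the top point lies on the end $(0,w_+)$, the middle one on the path, and the bottom one on the end $(0,-w_-)$. This determines a unique curve, of multiplicity $[cw_+][cw_-]\prod_{j,k}[c\nu^j_k]$. We conclude by \eqref{eq:trop} and \eqref{eq:cloud}.

In type A, let $S$ be the path from the end $(0,-w_-)$ to the end $(c,\kappa c)$. All other ends point left or up. As $\kappa\geq0$, the path $S$ moves weakly up and to the right, and after its first vertex its slope is at most $w_-$. The subtrees attached to $S$, oriented towards $S$, move weakly down and to the right. Place the horizontal lines at negative heights, the vertical lines at positive abscissae, and the two points at $p_1=(0,0)$ and $p_2=(1,M)$ with $M\gg0$.

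A subtree containing a horizontal end joins $S$ at negative height. Since $c>0$, the first vertex of $S$ has negative height. If $S$ contained $p_2$, the bound on its slope would keep it out of the quadrant $x\geq0$, $y\leq0$. This is impossible, since $p_1$ lies on $S$ or is joined to $S$ within that quadrant. So $p_2$ lies on the subtree containing the end $(0,w_+)$. That subtree carries at most one point and the others carry none, so $p_1\in S$.

It follows that a subtree containing an upward end joins $S$ after $p_1$, whereas one containing a horizontal end joins it before $p_1$. No subtree contains both, so each is a single end. This again determines a unique curve. A horizontal end of weight $k$ contributes $[kw_-]$, and an upward end of weight $k$ contributes $[kc]$. We conclude as before.
\end{proof}

\subsubsection{Open GW invariants}\label{sec:open}

Let $S_r$ be the toric surface with consecutive rays $(1,0)$, $(r,1)$, $(r-1,1),\dots,(0,1)$, and let $X_r$ be the total space of its canonical bundle. This is a smooth semi-projective toric Calabi--Yau threefold, whose toric diagram is a strip with $r+1$ vertices. Let $L_F$ and $L_+$ be Aganagic--Vafa Lagrangians on the non-compact curves of $S_r$ with rays $(1,0)$ and $(0,1)$. Let $L_-$ be one on the fibre over the fixed point of the first of these curves. Thus $L_F$ sits on the vertical leg of the first vertex, and $L_\pm$ sit on the two end legs of the strip. We frame $L_\pm$ parallel to the vertical legs, and give $L_F$ the framing $f$. Define
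\[
Y^{\rm op}(D)=\begin{cases}(X_r,\,L_F\sqcup L_+)\text{ with }f=\kappa&\text{in type A, where }D_l=D_-,\\
(X_r,\,L_F\sqcup L_+\sqcup L_-)\text{ with }f=\kappa+1&\text{in type B, where $D_l$ is the second fibre.}\end{cases}
\]
In type A this follows the recipe of \cite[Constr.~6.4]{BBvG}. Indeed, when the $r$ centres collide along $D_+$, the surface $Y\setminus(F\cup D_+)$ specialises to $S_r$, and $\mathcal O(-D_-)$ to its canonical bundle. In type B we take it as the definition.

The open invariants are computed by the topological vertex \cite{AKMV,LLLZ,MOOP}, which is summed on a strip in \cite{IK}; see \cite[App.~A]{KPSS} for the end legs. Let $p_n$ and $p^\pm_n$ record boundary circles of winding $n$ on $L_F$ and $L_\pm$. Let $Q_j$ record the sum of the first $j$ compact curves, and absorb a factor $Q_r^n$ in $p_n^+$. The disconnected partition function $Z$ satisfies
\begin{equation}\label{eq:strip}
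\frac{Z}{Z|_{p=0}}=\sum_\lambda s_\lambda(p)\prod_{\square\in\lambda}\frac{(-1)^{f+1}q^{(f-\frac12)\ct(\square)}}{[h(\square)]}\,\Psi\big(q^{\ct(\square)}\big),
\end{equation}
where $s_\lambda$ is the Schur function, $\ct$ and $h$ denote content and hook length, and
\[
\Psi(x)=\prod_{j=1}^r(1-Q_jx)\,\exp\Big(-\sum_{n\geq1}\frac{[n]}n\big(p_n^+x^n+p_n^-x^{-n}\big)\Big).
\]
This formula also fixes our orientation conventions and the origin of $f$. In type A we set $p^-=0$ and omit the terms coming from $L_-$ below. The series $\Op_d$ is the coefficient of $p_c\,p^+_{w_+}p^-_{w_-}\prod_jQ_j^{m_j}$ in $\log Z$.

\begin{prop}\label{prop:open}
Equation \eqref{eq:logopen} holds for pairs of type A and B.
\end{prop}

\begin{proof}
The part of $\log Z$ linear in $p$ is the linear part of \eqref{eq:strip}. The coefficient of $p_c$ in $s_\lambda$ vanishes unless $\lambda=(c-k,1^k)$, when it is $(-1)^k/c$. The contents of this hook are $c$ consecutive integers with mean $y_k=\frac{c-1}2-k$, and $\prod[h(\square)]=[c]\,[k]!\,[c-1-k]!$. Therefore
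\[
\Op_d=\frac{(-1)^{(f+1)c+|m|+l}}{c\,[c]}\prod_j\qb c{m_j}\prod_\pm\frac{[cw_\pm]}{w_\pm}\ \sum_{k=0}^{c-1}\frac{(-1)^kq^{(W-c/2)y_k}}{[k]!\,[c-1-k]!}.
\]
Here $W=fc+|m|+w_+=w_-$ in type A, and $W=fc+|m|+w_+-w_-=c$ in type B, by \eqref{eq:balance}. The last sum equals $\qb{W-1}{c-1}=\frac{[c]}{[W]}\qb Wc$ by the $q$-binomial theorem. Finally, \eqref{eq:balance} gives $(f+1)c+|m|\equiv d\cdot D \pmod 2$ in both types. Comparing with \eqref{eq:closed} proves the claim.
\end{proof}

\subsubsection{BPS integrality}

We adapt the argument with the $q$-Lucas theorem from \cite[Sec.~8]{BBvG}.

\begin{prop}\label{prop:int}
For pairs of type A and B, $\LMOV_d\in\Z[q,q^{-1}]$.
\end{prop}

\begin{proof}
Put $M_d(t)=[1]^{l-2}\Nl_d$. By Proposition~\ref{prop:open},
\[
\LMOV_d=\frac{(-1)^l[1]^2\,\Sigma}{[w_1]\cdots[w_l]},\qquad \Sigma=\sum_{k|d}\mu(k)\,k^{l-2}(-1)^{d\cdot D/k}M_{d/k}(t^k).
\]
We may assume $M_d\neq0$, as otherwise all $M_{d/k}$ vanish. By \eqref{eq:closed}, the degree of $M_d$ in $t$ is a quadratic form $\Delta(d)$, and $t^{\Delta(d)}M_d\in\Z[q]$. Equation \eqref{eq:balance} gives $\Delta(d)\equiv d\cdot D\pmod2$. So $\LMOV_d$ is an element of $\Z[q,q^{-1}]$ divided by $\prod_i(q^{w_i}-1)$. It has no pole at $q=1$, because each $M_{d/k}$ is divisible by $[1]^{l-2}$. It remains to show that at a root of unity $q=\zeta$ of order $n>1$, the sum $\Sigma$ vanishes to order at least $\#\{i:n\mid w_i\}$.

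Suppose first that $n\nmid d$. Recall that $\qb\alpha\beta$ vanishes at $\zeta$ if $n\mid\alpha$ and $n\nmid\beta$. If $n\nmid c$, each of $w_\pm$ which is divisible by $n$ gives a vanishing factor of $M_d$. If $n\mid c$, the $l-2$ factors $[cw_\pm]$ vanish, which accounts for the fibres in $D$. If moreover $n$ divides one or both of $w_\pm$, then by \eqref{eq:balance} at least one, respectively two, of the $m_j$ are not divisible by $n$. So $M_d$ vanishes to the required order. The same argument applies to $M_{d/k}$ at $\zeta^k$, whose order is $n_k=n/\gcd(n,k)$. Indeed $n_k\nmid d/k$, and $n\mid w_i$ implies $n_k\mid w_i/k$.

Now suppose that $d=ne$, and write $t=\xi\re^h$ with $\xi^2=\zeta$. We claim, also for $n=1$, that
\begin{equation}\label{eq:lucas}
(-1)^{d\cdot D}M_d(\xi\re^h)=\epsilon\,(2n^2h)^{l-2}\,\Nl_e\big|_{t=1}+O(h^l),\qquad
\epsilon=\begin{cases}1&\text{if }\xi^n=-1,\\(-1)^{e\cdot D}&\text{if }\xi^n=1.\end{cases}
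\end{equation}
The $q$-Lucas theorem gives the leading term with the sign $(-1)^{ne\cdot D}\xi^{-n^2\Delta(e)}=(-\xi^n)^{ne\cdot D}$. This equals $\epsilon$, since $\xi^n=1$ forces $n$ to be odd. To see that the next term vanishes, write each binomial as $\qb\alpha\beta=\prod_{j=1}^\beta[\alpha-\beta+j]/[j]$. The factors $[j]$ with $n\mid j$ are odd functions of $h$. The remaining factors have total logarithmic derivative $(\alpha-\beta)\sum_{j\leq\beta,\,n\nmid j}\frac{\zeta^j+1}{\zeta^j-1}=0$ at $h=0$.

By \eqref{eq:lucas}, the $k$th term of $\Sigma$ is, modulo $h^l$, equal to $\mu(k)$ times a quantity depending only on $kn_k=\operatorname{lcm}(k,n)$. Fix a prime $p\mid n$. For $p\nmid k$ the terms $k$ and $pk$ cancel, so $\Sigma=O(h^l)$.
\end{proof}

\subsection{The remaining pairs}\label{sec:converse}

\subsubsection{Reduction to seven cases}

Let $\PP^2_{s,s'}$ be the plane with a line and a conic as boundary, blown up at $s$ points of the line and $s'$ points of the conic. Its boundary components have self-intersections $1-s$ and $4-s'$.

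\begin{lem}\label{lem:seven}
Up to deformation, a pair which is not semi-tame is obtained by zero or more interior blow-ups from one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item a ruled pair with a side having at least two components;
\item $Y(\sN,\sN;2+\kappa,2-\kappa)$ with $\kappa\geq3$;
\item $Y(\sF_1,\sN;1+\kappa,1-\kappa)$ with $\kappa\geq2$;
\item $Y(\sF_1,\sF_0;\kappa,-\kappa)$ with $\kappa\geq1$;
\item $Y(\sN,\sF_0;0,-1)$;
\item $\PP^2_{0,4}=Y(\sN,\sN;1,0)$;
\item $\PP^2_{2,0}$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show, by induction on the Picard number, that a pair which is not ruled is the plane with three lines or some $\PP^2_{s,0}$. This is clear for $Y=\PP^2$. On $\FF_n$ with $n\neq1$, a reducible anticanonical cycle contains a section of a ruling. For $n\geq3$ this is the negative section, and for $n=0,2$ it follows by listing the classes of the components. Since $D$ has degree two on a fibre, it contains a second section, and the pair is ruled.

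Otherwise contract a $(-1)$-curve, choosing it outside $D$ if possible. Suppose that the boundary stays reducible, so that induction applies. Blow-ups of ruled pairs are ruled. The blow-up of the plane with three lines at a point of $D$, or of $\PP^2_{s,0}$ at any point of the conic, is ruled by the lines through the centre. The remaining blow-ups of $\PP^2_{s,0}$ give $\PP^2_{s+1,0}$. Suppose instead that the boundary becomes irreducible. By our choice the new surface is minimal, so it is $\PP^2$, $\FF_0$ or $\FF_2$. In the last two cases the fibre through the node would give a $(-1)$-curve in $Y$ outside $D$. In the first case $Y(D)$ is ruled by the lines through the node.

The plane with three lines, $\PP^2_{0,0}$ and $\PP^2_{1,0}$ are quasi-tame, and $\PP^2_{s,0}$ is a blow-up of (g) for $s\geq2$. In view of (a), it remains to consider a pair $Y(L,R;a,b)$ which is not semi-tame. We take $a\geq b$.

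If $l=2$ and $b<0$, the pair is a blow-up of (b) with $\kappa=2-b$. If $l=2$ and $b\geq0$, then $a+b\leq1$ and it is a blow-up of (f).

If $l=3$, let the sides be $\sN$ and $\sF_s$. For $s=0$ we must have $a\leq0$ and $b<0$, which gives a blow-up of (e). For $s\geq1$ and $b<0$ we get a blow-up of (c) with $\kappa=1-b$. For $s\geq1$ and $b\geq0$ we must have $a=b=0$. The ruling with fibre $D_+$ then exhibits the pair as $Y(\sN,\sF_0;0,-s)$, a blow-up of (e).

If $l=4$, some side is $\sF_s$ with $s\geq1$, and $(a,b)\neq(0,0)$. So $b<0$, and we get a blow-up of (d) with $\kappa=-b$.
\end{proof}

\subsubsection{Zeroes in large degree}

Let $P\in\C(t)[z,z^{-1}]$ be non-zero. For a root of unity $\xi$, let $P_\xi\in\C[z,z^{-1}]$ be the first non-zero coefficient in the Laurent expansion of $P$ at $t=\xi$. By the degree of a Laurent polynomial we mean its highest exponent of $z$.

\begin{lem}\label{lem:hurwitz}
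Suppose that for all large integers $u$, the zeroes of $P(t,t^u)$ in $\C^*$ lie on the unit circle. Then for every root of unity $\xi$ the zeroes of $P_\xi$ in $\C^*$ lie on the unit circle, and $\deg P_\xi=\deg P$.
\end{lem}

\begin{proof}
Multiplying by a power of $t-\xi$, we may assume that $P_\xi(z)=P(\xi,z)$. Let $u\to\infty$ through multiples of the order of $\xi$. Then $P(\xi\re^{h/u},\re^h)\to P_\xi(\re^h)$ locally uniformly in $h$, and the first claim follows from Hurwitz's theorem. If $\deg P_\xi<\deg P$, the ratio of some coefficient of $P(\xi',z)$ to the top one is unbounded as roots of unity $\xi'$ tend to $\xi$. This contradicts the first claim for $\xi'$.
\end{proof}

\subsubsection{Curves with two heavy ends}

For a ruled pair, adding multiples of the fibre class to $d$ changes only the ends $(0,w_+)$ and $(0,-w_-)$. We call these ends \emph{heavy} and the others \emph{light}. We fix the constraints and let $u=w_+$ tend to infinity.

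A \emph{branch} $B$ is a tropical tree whose unbounded edges are some of the light ends and one further edge, its \emph{root}. Its fixed ends lie on their lines, and it passes through as many of the points as it has free light ends. A single light end counts as a branch. The \emph{ray} of $B$ is the part of the root beyond the last vertex or point; for a single fixed end it is the whole line. Let $v_B=(c_B,b_B)$ be the sum of the light ends of $B$. There are finitely many branches, and they do not depend on $u$.

\begin{lem}\label{lem:heavy}
For large $u$, the curves counted by $T$ correspond bijectively to the following data: one of the points $p$, and a set of branches which partitions the light ends and the other points, such that all the rays cross the vertical line through $p$. The multiplicity of the curve is
\begin{equation}\label{eq:heavy}
\prod_B\operatorname{mult}(B)\cdot\Big[\,|c_B|u+\sgn(c_B)\,v_B\wedge\sum_{B'>B}v_{B'}\Big],
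\end{equation}
where $B'>B$ means that the ray of $B'$ crosses this line above that of $B$.
\end{lem}

\begin{proof}
The edges of the path joining the heavy ends have vectors $(O(1),u+O(1))$. So for large $u$ this path contains at most one of the points. As both heavy ends are free, it contains exactly one, say $p$, and the subtrees attached to it are branches. The non-vertical rays meet the path at bounded height. Beyond the first and last of these the path is vertical, so it has no further vertices. Hence the whole path lies within $O(1/u)$ of the vertical line through $p$.

By genericity, this line contains no vertical ray and no initial point of a ray, and different rays cross it at different heights. So the rays meet the path exactly when they cross the line, and in the same order. Conversely, such data determine the path, starting from $p$. The edge just above the vertex of $B$ has vector $(0,u)+\sum_{B'>B}v_{B'}$, which gives \eqref{eq:heavy}.
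\end{proof}

In particular $\Nl_d=P(t,t^u)$ for large $u$, with $P\in\mathbb Q(t)[z,z^{-1}]$ independent of $u$. In the next proof we isolate the most singular term of a cloud at a root of unity, as Mandel does in his study of the quantum Frobenius map \cite{Man}.

\begin{prop}\label{prop:a}
Condition \textup{(iii)} of Theorem~\ref{thm:main} fails in case \textup{(a)}.
\end{prop}

\begin{proof}
Put the side with at least two components on the right. Its chain comes from a smooth fibre by corner blow-ups, so it contains two rays $(1,k)$ and $(1,k+1)$. Take the free ends $v_1=(1,k)$ and $v_2=\gamma(1,k+1)$ with $\gamma$ large and odd, and give weight $2$ to the other rays on the right. Then $c$ is even. If the left side is a chain, give its rays even positive weights with the same total degree $c$. This is possible because one of them has first coordinate $-1$. Take all clouds to have size zero, except for the cloud of size $c$ when the left side is a node.

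Place the points at heights $1,2,\dots$ with nearly equal abscissae. Let $n_L$ and $n_R$ be the numbers of free ends pointing left and right. Consider the curves all of whose branches are single ends. For these, $p$ must be the $(n_L+1)$th point from the left. The points on either side of $p$ are assigned arbitrarily to the free ends on that side, so there are $n_L!\,n_R!$ such curves.

At $t=1$, with $z$ kept as a variable, only these curves survive in \eqref{eq:heavy}. Each contributes $\prod_B(z^{|c_B|}-z^{-|c_B|})$. If there is a cloud, the pole of $\omega(\nu)$ has maximal order only for $\nu=(1,\dots,1)$. Hence $\deg P_1=2c$.

Now set $t=\ri$, so that $[n]=0$ for even $n$. If there is a cloud, the pole of $\omega(\nu)$ has maximal order only for $\nu=(2,\dots,2)$. For this partition every light end other than $v_1,v_2$ lies in $2\Z^2$. At each vertex of a branch of non-zero multiplicity, one incoming subtree must therefore contain $v_1$ and the other $v_2$. So a surviving branch is a single end, or has exactly the two light ends $v_1,v_2$. In the latter case its vertex lies to the right of $p$ and to the left of one of its two points. Since its edges have bounded slopes, both points would be close to this vertex, which is impossible. So again only single ends survive.

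Exchanging two consecutive branches $B,B'$ in \eqref{eq:heavy} shifts the arguments of their two factors by $\pm v_B\wedge v_{B'}$. If this number is even, both factors are multiplied by the same sign. So at $t=\ri$ the product depends only on the relative order of $v_1$ and $v_2$, and we may compute it with these two on top. Exchanging their points shows that both orders occur equally often. As $v_1\wedge v_2=\gamma$, their factors add up to
\[
[u][\gamma u-\gamma]+[\gamma u][u+\gamma]=2\,\ri^\gamma\big(z^{\gamma-1}-z^{1-\gamma}\big).
\]
This is non-zero of degree $\gamma-1$, rather than $\gamma+1$. Hence $\deg P_{\ri}=2c-2\neq\deg P_1$, and Lemma~\ref{lem:hurwitz} applies.
\end{proof}

\begin{prop}\label{prop:bcd}
Condition \textup{(iii)} of Theorem~\ref{thm:main} fails in cases \textup{(b)}, \textup{(c)} and \textup{(d)}.
\end{prop}

\begin{proof}
Here $r=0$. Take $c=2$, and give size $1$ to the cloud on a side $\sF_1$. Put $w=w_-=u+2\kappa$ and $\Pi=[u][w]=\br{u+w}-\br{2\kappa}$.

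\emph{Case} (b). Let $T_{\nu,\nu'}$ be the count for the partitions $\nu$ and $\nu'$ of $2$ on the left and right. Put all lines near the origin and the point at $(-M,0)$, with $M\gg0$. The branches whose rays cross $x=-M$ are the single ends, and those made of one end $(-1,0)$ and all the right ends. For each end $(-1,0)$ there is one branch of the latter kind. Its multiplicity is $[2\kappa]$ for $\nu'=(2)$ and $[\kappa]^2=\br{2\kappa}-2$ for $\nu'=(1,1)$. The horizontal rays cross above all the others. Lemma~\ref{lem:heavy} gives
\begin{align*}
T_{2,2}&=[2u][2w]=\Pi\big(\br{u+w}+\br{2\kappa}\big),\\
T_{2,11}&=[2u][w]^2=\Pi\big([u+w]+[2\kappa]\big),\\
T_{11,2}&=[u]^2[2w]+2[2\kappa]\Pi=\Pi\big([u+w]+[2\kappa]\big),\\
T_{11,11}&=\Pi^2+2[\kappa]^2\Pi=\Pi\big(\br{u+w}+\br{2\kappa}-4\big).
\end{align*}
Using $\omega(1,1)=1/(2[1]^2)$, $\omega(2)=-1/(2[2])$ and $\br j\br n-[j][n]=2\br{n-j}$, we find
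\begin{equation}\label{eq:b}
\Nl_d=\frac{\Pi}{[1]^2[2]^2}\big(\br{u+w-2}+\br{2\kappa-2}-\br2-2\big).
\end{equation}

\emph{Case} (c). There are two ends $(-1,0)$, of which one is free. Add a second point at $(-M-1,0)$. The function $y-\kappa x$ does not increase as one moves along a branch towards its root, and it is large at both points. So a point cannot lie on the way from a right end to the root. The point of the branch containing the free end $(-1,0)$ therefore lies on that end itself.

If $p$ is the point on the right, we recover $T_{11,\nu'}$. If $p$ is the point on the left, the free end cannot be a branch by itself, and we get one further copy of $[2\kappa]\Pi$ or $[\kappa]^2\Pi$. The counts for $\nu'=(2)$ and $\nu'=(1,1)$ are thus $\Pi([u+w]+2[2\kappa])$ and $\Pi(\br{u+w}+2\br{2\kappa}-6)$. Hence
\begin{equation}\label{eq:c}
\Nl_d=\frac{\Pi}{[1]^3[2]}\big(\br{u+w-1}+2\br{2\kappa-1}-3\br1\big).
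\end{equation}

\emph{Case} (d). The light ends are a free end $e_1=(-1,0)$, a fixed end $e_2=(-1,0)$, and a free end $e_3=(2,2\kappa)$. Put $e_2$ on the line $y=0$ and the points at $p_j=(j\varepsilon,j)$ for $j=1,2,3$, with $\varepsilon>0$ small. There are three ways to divide the light ends into non-vertical branches.
\begin{itemize}
\item All are single ends. Then $p=p_2$, and the multiplicity is $[2u][w]^2$.
\item The ends $e_2,e_3$ form a branch. Its point has positive height, so it lies on $e_3$. Its vertex is then to the left of all the points, and its ray misses the vertical line through $p$.
\item The ends $e_1,e_3$ form a branch. Its two points are almost vertically aligned, so the upper one lies on $e_1$ and the lower one on the root. The latter must be to the right of $p$, so $p=p_1$. The multiplicity is $[2\kappa]\Pi$.
\end{itemize}
Therefore
\begin{equation}\label{eq:d}
\Nl_d=\frac{\Pi}{[1]^3}\big([u+w]+2[2\kappa]\big).
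\end{equation}

Let $t=\re^{\ri\theta}$ be a root of unity. In the last factor of each of \eqref{eq:b}--\eqref{eq:d}, the first term has modulus at most $2$ for $|z|=1$, and the rest does not depend on $z$. The rest equals, respectively,
\[
2\cos\big((2\kappa-2)\theta\big)-2\cos(2\theta)-2,\qquad 4\cos\big((2\kappa-1)\theta\big)-6\cos\theta,\qquad 4\ri\sin(2\kappa\theta).
\]
The first two are less than $-2$ for small $\theta\neq0$, because $\kappa\geq3$ and $\kappa\geq2$ respectively. The third has modulus $4$ for $\theta=\pi/(4\kappa)$. So in each case the last factor has its zeroes off the circle $|z|=1$, and Lemma~\ref{lem:hurwitz} applies.
\end{proof}

\subsubsection{The three sporadic pairs}

The pair $\PP^2_{0,0}$ has a toric model in which the line has ray $(1,2)$, the conic has ray $(0,-1)$, and a class of degree $c$ has one cloud, of size $c$ in direction $(-1,0)$; see \cite[Sec.~4.4]{BBvG} or \cite[Sec.~2.2.1]{BS}. In cases (f) and (g), the non-horizontal ends consist of one free end $e$ on one side of the horizontal axis, and of parallel ends on the other side. We call the latter \emph{strands}. Exactly one strand is free.

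Orient the curves towards $e$. Record a non-horizontal edge by the pair $(a,n)$, where $a$ is the horizontal component of its vector and $n$ is the absolute value of the vertical one. Call $a/n$ its \emph{speed}. Put the horizontal lines in a very thin band, and the point on the side from which the strands arrive. Before the band all edges are parallel. So there are no vertices there, and the point fixes the position of the free strand.

In the band each horizontal end joins one of the strands. By \eqref{eq:cloud}, a strand $(a,n)$ leaves the band as $(a+k,n)$ with weight $\qb nk$. Afterwards the strands merge into $e$. We position them so that each is much further to the right than all the previous ones.

\begin{lem}\label{lem:strands}
Suppose that some of the strands leave the band, and that their sum has speed $\sigma$. The ways of merging them into one edge correspond bijectively to the ways of merging all but the rightmost one into rays of speed greater than $\sigma$. The rightmost strand then absorbs these rays in order of decreasing speed.
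\end{lem}

\begin{proof}
Let the rightmost strand start at abscissa $M\gg0$, and let $\tau$ be the distance from the band. The subtrees attached to its path end in rays $x=\sigma_j\tau+O(1)$. Along the path, $nx-a\tau$ is constant on edges and changes by $O(1)$ at vertices, so it is positive and of order $M$. Hence $x/\tau$ decreases along the path, and each ray is faster than the edge which results from absorbing it. So the rays are met in order of decreasing speed, parallel ones from right to left, and all are faster than $\sigma$. Conversely, suppose that all $\sigma_j>\sigma$. Then the path has speed less than $\sigma$ until it has absorbed every ray, so it always runs into the next one.
\end{proof}

\begin{prop}\label{prop:efg}
Condition \textup{(iii)} of Theorem~\ref{thm:main} fails in cases \textup{(e)}, \textup{(f)} and \textup{(g)}.
\end{prop}

\begin{proof}
\emph{Case} (e). Here $\kappa=-1$ and $r=3$. Take $c=2$ and give size $1$ to the three vertical clouds. The free ends are $(2,-2)$, $(0,u)$ and $(0,-u-1)$, with $u\geq1$. Put the lines near the origin. Put the vertical ones in a thin vertical band, together with the two points, at heights $\pm M$ with $M\gg0$. Every non-vertical edge lies on a path running rightwards from a horizontal end to the end $(2,-2)$.

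We claim that the upper point lies on the end $(0,u)$ and the lower point on the end $(0,-u-1)$. If the first statement fails, some path crosses the band very high up. It must then have been deflected by the end $(0,-u-1)$ far to the left, so the second statement fails too. The same holds with the roles exchanged. If both fail, there are two paths entering the band, the upper with slope $u+1$ and the lower with slope $-u$. The three fixed vertical ends change the difference of slopes by at most $3\leq 2u+1$, so the paths never meet. This proves the claim.

Put $\Pi=[u][u+1]$. For the partition $(2)$ there is one curve, of multiplicity $[2]^3[2u][2u+2]=[2]^3\,\Pi\,(\br{2u+1}+\br1)$. For the partition $(1,1)$, each vertical end is attached to one of two paths. The slope of the lower path minus that of the upper is then $\delta=\pm u\pm(u+1)\pm1\pm1\pm1$, and they meet exactly when $\delta>0$. The count is
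\[
[1]^3\,\Pi\sum_{\delta>0}[\delta]=[1]^3\,\Pi\big(\br1^3[2u+1]+[4]+4[2]\big).
\]
By \eqref{eq:trop},
\[
\Nl_d=\frac{\br1\,\Pi}{[1]^3}\big(\br1[2u]+[1]\big).
\]
The degree in $z$ of the last factor drops at $t=\ri$, so Lemma~\ref{lem:hurwitz} applies.

\emph{Case} (f). Take degree $c\geq4$ and multiplicity $1$ at the four centres. Then $e=(c,2c)$ has speed $\frac12$. The strands are four copies of $(0,1)$ and the free strand $(0,2c-4)$, which we put last. The unit strands leave the band as $(0,1)$ or $(1,1)$. By Lemma~\ref{lem:strands}, the rays of speed greater than $\frac12$ which they can form are $(1,1)$, $(2,3)$ and $(3,4)$, with weights $1$, $[1]^2$ and $[1]^3$. Hence
\begin{align*}
[1]^4\,\Nl_d&=\qb{2c-4}{c-3}\big([1]^3[2c]+4[1]^2[c-1][c]\big)+\qb{2c-4}{c-4}[c]^4\\
&=\qb{2c-4}{c-3}[c]\,\big([1]^3\br c+4[1]^2[c-1]+[c]^2[c-3]\big).
\end{align*}
With $z=t^c$, the last factor specialises at $t=\ri$ to $\ri(z+z^{-1})(z^2+6+z^{-2})$. This has zeroes off the unit circle, so Lemma~\ref{lem:hurwitz} applies.

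\emph{Case} (g). Take degree $c\geq6$ and multiplicities $2$ and $1$ at the two centres. Then $e=(0,-2c)$ has speed $0$. The fixed strands have weights $(1,1,1)$ or $(2,1)$, in this order, and the free strand of weight $c-3$ comes last. A strand of weight $k$ leaves the band as $(a,2k)$ with weight $\qb{2k}{k+a}$. Lemma~\ref{lem:strands} gives, recursively, the rays of positive speed formed by fixed strands and their total weights:
\[
\begin{array}{c|l}
\text{strands}&\text{rays and their weights}\\ \hline
1&(1,2):\ 1\\
2&(2,4):\ 1,\qquad (1,4):\ [4]/[1]\\
1,1&(1,4):\ \br1[2]\\
2,1&(2,6):\ \br1[4],\qquad(1,6):\ [8]+\br1^2[4]\\
1,1,1&(2,6):\ \br1[2]^2,\qquad(1,6):\ [4]^2+\br1^2[2]^2
\end{array}
\]
Put $B_a=\qb{2c-6}{c-3-a}$. Summed over the horizontal cloud, the two counts are
\begin{align*}
T_{111}&=B_3[2c]^3+B_2\big(3\br1[2][2c-2][2c]+\br1[2]^2[4c]\big)+B_1\big([4]^2+\br1^2[2]^2\big)[2c],\\
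T_{21}&=B_3[4c][2c]+B_2\Big(\tfrac{[4]}{[1]}[2c-2][2c]+\br1[4][4c]\Big)+B_1\big([8]+\br1^2[4]\big)[2c].
\end{align*}
By \eqref{eq:trop}, $\Nl_d=T_{111}/(2[1]^3)-T_{21}/(2[1][2])$. Since $B_2/B_1=[c-4]/[c-1]$ and $B_3/B_2=[c-5]/[c]$, this equals $B_1[2c]\,\Phi/([1][c-1])$ with
\[
\Phi=\frac{[c-4][c-5]\br c[2c-1]}{[1][2]}+[c-4]\Big((\br2+3)\frac{[2c-2]}{[1]}+\br1\br{2c}\Big)+\big(\br4+2\br2+4\big)[c-1].
\]
With $z=t^c$, at $t=\xi=\re^{2\pi\ri/3}$ we get
\[
3\Phi/[c-1]=z^4+(1-\xi^2)z^2+4+(1-\xi)z^{-2}+z^{-4}.
\]
As a function of $z^2$ this has four zeroes, whose squares sum to $(1-\xi^2)^2-8$. That number has modulus at least $5$, so the four zeroes do not all lie on the unit circle. Lemma~\ref{lem:hurwitz} applies once more.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $Y(D)$ is semi-tame. If it is quasi-tame, then $\Nl_d$ is cyclotomic and Conjecture~\ref{conj} holds by \cite[Sec.~4, Thms.~1.5 and 1.7]{BBvG} and \cite[Thm.~1.3]{BS}. Otherwise it is of type A or B, and the same conclusions are Propositions~\ref{prop:closed}, \ref{prop:open} and~\ref{prop:int}. By \eqref{eq:logopen}, $\Op_d$ is cyclotomic as well. So (i) implies (ii) and the final assertion, and clearly (ii) implies (iii).

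Condition (iii) is invariant under deformation. It also passes from an interior blow-up of a pair to the pair itself, because pull-back is injective on classes and preserves both positivity and $\Nl_d$. By Propositions~\ref{prop:a}, \ref{prop:bcd} and~\ref{prop:efg}, it fails for all the pairs listed in Lemma~\ref{lem:seven}. Hence it fails for every pair which is not semi-tame.
\end{proof}

\end{document}
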